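\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Var}{Var}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{define}[prop]{Definition}

\title{A Short Proof of Two-Point Concentration of the Independence Number of $G_{n,m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the independence number of $G_{n,m}$ is concentrated on two values for $n^{5/4}(\log n)^7\le m\le\binom n2$. This contains the theorem of Bohman and Hofstad, who assume $m>n^{5/4+\epsilon}$. We count ordinary independent sets, weighting each by the reciprocal of the number of its local competitors. The weight is a monotone function of the graph, which allows us to compare the first and second moments without evaluating either.
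\end{abstract}

\section{Introduction}

The independence number $\alpha(G)$ of a graph $G$ is the size of a largest set of vertices that spans no edge. Let $G_{n,m}$ be the uniformly random graph with $m$ edges on the vertex set $V=\{1,\dots,n\}$, and let $G_{n,p}$ be the graph on $V$ in which pairs are edges independently with probability $p$. An event holds with high probability (whp) if its probability tends to $1$ as $n\to\infty$. A graph parameter is concentrated on two values if whp it equals one of two consecutive integers that are fixed in advance.

For constant $p$, two-point concentration of $\alpha(G_{n,p})$ goes back to Matula \cite{matula} and to Bollob\'as and Erd\H{o}s \cite{be}. Frieze \cite{frieze} located $\alpha(G_{n,p})$ to within $o(1/p)$ in the sparse case. Bohman and Hofstad \cite{bh1} extended two-point concentration to $p>n^{-2/3+\epsilon}$, and an argument of Sah and Sawhney, presented in the same paper, shows that the exponent $2/3$ cannot be improved. There are related results for the domination number \cite{bwz}, for hypergraphs \cite{vak}, and for general classes of sparse induced subgraphs when $p$ is constant \cite{ak}.

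Concentration persists further when the number of edges is fixed. Bohman and Hofstad \cite{bh2} proved that $\alpha(G_{n,m})$ is concentrated on two values whenever $m>n^{5/4+\epsilon}$ for a fixed $\epsilon>0$. We give a simpler proof of their theorem, which also replaces $n^\epsilon$ by a power of $\log n$.

\begin{thm}\label{thm:main}
If $n^{5/4}(\log n)^7\le m=m(n)\le\binom n2$, then there is an integer $k_0=k_0(n)$ such that $\alpha(G_{n,m})\in\{k_0-1,k_0\}$ whp.
\end{thm}

The proof uses no result from \cite{bh1} or \cite{bh2}. Beyond the inequalities of Markov and Chebyshev, we quote only the Harris inequality and the fact that an integer mean of a binomial distribution is a median.

\subsection{Weighted independent sets}

In a sparse random graph, large independent sets come in clusters. For instance, a vertex with exactly one neighbor in an independent set can be exchanged for that neighbor. A successful moment calculation should count each cluster about once. In \cite{bh1,bh2} this is done by describing a cluster explicitly, as an augmented or extended independent set. We instead give each member of a cluster a fractional share.

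We use two weights. Let $A$ be a set of $k$ vertices in a graph $G$, and let $G^A$ be $G$ with all edges inside $A$ removed. A vertex $v\notin A$ is {\bf light} if it has at most five neighbors in $A$. Two $k$-sets are {\bf close} if they share at least $3k/4$ vertices.

\begin{define}
Let $\cI_A$ be the family of independent sets of $G^A$ that have size at least $k$ and consist of vertices of $A$ and light vertices. Let $D_A$ be the number of independent $k$-sets of $G^A$ that are close to $A$. Set
\[
g_A=\begin{cases}1/|\cI_A|&\text{if every member of $\cI_A$ has size $k$,}\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad f_A=\min\{g_A,\,1/D_A\}.
\]
Finally, let $X_k=\sum_A f_A$ and $Y_k=\sum_A g_A$, where both sums run over the independent $k$-sets of $G$.
\end{define}

The set $A$ itself belongs to $\cI_A$ and is counted by $D_A$, so $0\le f_A\le g_A\le1$. Neither weight depends on the edges inside $A$. Adding an edge can only shrink $\cI_A$ and decrease $D_A$, so both weights are \emph{increasing} functions of $G$.

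Clearly $X_k>0$ implies $\alpha(G)\ge k$. The next lemma gives the converse direction that we need, and it also disposes of all pairs with large intersection in the second moment.

\begin{lem}\label{lem:det}
The following hold in every graph $G$.
\begin{itemize}
\item[(i)] If $\alpha(G)=k$, then $Y_k\ge1$.
\item[(ii)] The sum of $f_Af_B$ over all ordered pairs $(A,B)$ of close independent $k$-sets is at most $X_k$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose $G$ has $Z$ maximum independent sets. If $A$ is one of them, then so is every member of $\cI_A$. Hence $g_A\ge1/Z$.

(ii) As $f_Af_B\le(f_A^2+f_B^2)/2$ and closeness is symmetric, the sum is at most $\sum_Af_A^2D_A\le\sum_Af_A$.
\end{proof}

Throughout we write
\[
N=\binom n2,\qquad p=m/N,\qquad d=np,\qquad L=\log n.
\]
The case $p>n^{-1/6}$ needs no weights and is treated in Section~\ref{sec:dense}. Everywhere else we assume
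\begin{equation}\label{eq:sparse}
d\ge n^{1/4}L^7\qquad\text{and}\qquad p\le n^{-1/6},
\end{equation}
and we consider only those $k$ for which
\begin{equation}\label{eq:range}
k_-:=\left\lceil\frac2p\log\frac d{L^2}\right\rceil\ \le\ k\ \le\ k_+:=\left\lceil\frac2p\log d\right\rceil .
\end{equation}
Let $E_k$ be the expected number of independent $k$-sets in $G_{n,m}$. Let $\Phi_k$ be the expectation of $g_A$ in $G_{n,p}$, where $A$ is any $k$-set, and put $M_k=E_k\Phi_k$. Theorem~\ref{thm:main} rests on the following two estimates in $G_{n,m}$, which hold uniformly in $k$ under (\ref{eq:sparse}) and (\ref{eq:range}).

\begin{thm}\label{thm:first}
$\EE[X_k]\sim\EE[Y_k]\sim M_k$.
\end{thm}

\begin{thm}\label{thm:second}
$\EE[X_k^2]\le\EE[X_k]+(1+o(1))M_k^2$.
\end{thm}

Section~\ref{sec:prelim} collects preliminary estimates. Theorems~\ref{thm:first} and~\ref{thm:second} are proved in Sections~\ref{sec:first} and~\ref{sec:second}. The second proof uses a correlation inequality that is established in Section~\ref{sec:corr}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}.

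\subsection{Discussion}

The proof in \cite{bh2} finds an asymptotic formula for the probability that a given extended independent set appears. This takes an enumeration of bipartite graphs with a minimum degree condition. The formula is then optimized over the size of a matching, and matched in the second moment by means of a variant of Janson's inequality from \cite{bwz}. Pairs with large intersection need a separate analysis of alternating paths and cycles, and the range $m>n^{4/3+\epsilon}$ relies on \cite{bh1}. None of these steps occurs here. We never evaluate $\Phi_k$; we only show that it is insensitive to small changes in $p$ and $k$, and that $g_A$ and $g_B$ are nearly uncorrelated. The price is that we learn less about the value of $k_0$ than \cite{bh2} does.

Several ideas are borrowed. Counting clusters in place of independent sets is the approach of Ding, Sly and Sun \cite{dss} and of \cite{bh1,bh2}. From \cite{bh2} we also take the upper bound by comparison with a slightly denser binomial graph, and the cancellation behind (\ref{eq:R}) below, which is the reason that $G_{n,m}$ behaves better than $G_{n,p}$. Weighting an object by the reciprocal of a count is the idea of Aldous's harmonic mean formula \cite{aldous}. Different weights were used in second moment arguments for independent sets by Dani and Moore \cite{dm}. Our correlation inequality does the job that the inequality of \cite{bwz} does in \cite{bh2}. Its proof combines a standard interpolation between independent and identical copies (see, for example, \cite{tv}) with the Harris inequality, used much as in Boppana and Spencer's proof of Janson's inequality \cite{bs}.

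\section{Preliminaries}\label{sec:prelim}

Set $p_\pm=(1\pm n^{-1/2})p$. We write $\EE_m$ for expectation in $G_{n,m}$ and $\EE_q$ for expectation in $G_{n,q}$, where $q\in[p_-,p_+]$. We assume that $n$ is large. All asymptotic estimates are uniform in $k$, in $q$ and in the vertex sets involved. The letter $e$ denotes a pair of vertices, $\ee$ is the base of the natural logarithm, and $x_+=\max\{x,0\}$.

\subsection{Estimates for $k$ in the range (\ref{eq:range})}

Directly from (\ref{eq:range}) we have
\begin{equation}\label{eq:k}
pk=\Theta(L),\qquad \frac kn=\Theta\Big(\frac Ld\Big),\qquad \frac1{2d^2}\le\ee^{-pk}\le\frac{L^4}{d^2},\qquad qk=pk+o(1).
\end{equation}
Put $\lambda=L^{10}/d^2$. By (\ref{eq:sparse}),
\begin{equation}\label{eq:lambda}
L\sqrt n\,\lambda=o(1)\qquad\text{and}\qquad d\lambda=o(1).
\end{equation}
In particular $n\lambda\le1/p\le k$. If $k-2/p\le|U|\le k$ and $v\notin U$, then in $G_{n,q}$ we have
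\begin{equation}\label{eq:light}
\PP(v\text{ has at most five neighbors in }U)\le\sum_{j=0}^5(qk)^j(1-q)^{|U|-5}=O(L^5\ee^{-pk})\le\lambda .
\end{equation}

\subsection{Comparing $G_{n,m}$ with binomial graphs}

The number $\Phi_k$ can be very small, so we need a comparison with small \emph{relative} error.

\begin{lem}\label{lem:transfer}
Let $h\ge0$ be an increasing function of the graph. Let $F$ be a set of at most $k^2$ pairs, and let $\mathcal F$ be the event that no pair in $F$ is an edge.
\begin{itemize}
\item[(i)] $\EE_m[h\mid\mathcal F]\le(1+o(1))\,\EE_{p_+}[h]$.
\item[(ii)] If $h$ does not depend on the pairs in $F$, then $\EE_m[h\mid\mathcal F]\ge\EE_{p_-}[h]-o(1)\,\EE_{p_+}[h]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N'=N-|F|$. By (\ref{eq:k}) and (\ref{eq:sparse}), $N'=(1-o(n^{-1/2}))N$. Let $\phi(j)$ be the average of $h$ over the graphs in $\mathcal F$ with $j$ edges, and let $b_q(j)=\PP(\mathrm{Bin}(N',q)=j)$. Then $\phi$ is nondecreasing, $\phi(m)=\EE_m[h\mid\mathcal F]$, and
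\[
\sum_jb_q(j)\phi(j)\le\EE_q[h],
\]
with equality under the hypothesis of (ii).

We have $N'p_+\ge m+m/(2\sqrt n)$, so Chebyshev's inequality gives $\sum_{j\ge m}b_{p_+}(j)=1-O(n/m)$. This proves (i).

For (ii), take $q=m/N'\in[p,p_+]$ and write $p_-=(1-\delta)q$, where $\delta\ge n^{-1/2}$. The ratio $b_{p_-}(j)/b_q(j)$ decreases with $j$, and at $j=m$ it equals
\[
(1-\delta)^m\Big(1+\frac{\delta q}{1-q}\Big)^{N'-m}\le(1-\delta)^m\ee^{\delta m}\le\ee^{-\delta^2m/2}=o(1).
\]
Splitting the sum at $j=m$, we get $\EE_{p_-}[h]\le\phi(m)+o(1)\EE_q[h]$. Finally, $\EE_q[h]\le\EE_{p_+}[h]$.
\end{proof}

\subsection{Witnesses and the Harris inequality}

The Harris inequality \cite{harris} says that if $h$ is an increasing function and $W$ is a decreasing event of finitely many independent Bernoulli variables, then $\EE[h\one_W]\le\PP(W)\EE[h]$. Suppose now that $0\le h^-\le h^+$, that $h^+$ is increasing, and that $h^-=h^+$ outside a decreasing event $W$ with $\PP(W)\le1/2$. Then $h^+-h^-\le h^+\one_W$, and hence
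\begin{equation}\label{eq:harris}
\EE[h^+-h^-]\le\PP(W)\,\EE[h^+]\qquad\text{and}\qquad\EE[h^+]\le2\,\EE[h^-].
\end{equation}

Let $g\ge0$ be an increasing function of the graph. A {\bf witness} for $g$ at the pair $e$ is a decreasing event $W_e$, not depending on the status of $e$, outside which $g(G+e)=g(G-e)$. Suppose the pairs are edges independently, with probabilities $q_e$, and $\PP(W_e)\le1/2$. Applying (\ref{eq:harris}) with $h^\pm=g(G\pm e)$ gives
\begin{equation}\label{eq:deriv}
0\le\frac{\partial\,\EE[g]}{\partial q_e}=\EE[g(G+e)-g(G-e)]\le2\,\PP(W_e)\,\EE[g].
\end{equation}

The weight $g_A$ has simple witnesses. Fix $U\subseteq A$ with $|U|\ge k-1/p$. For $e\not\subseteq A$, let $W_e(A,U)$ be the event that every endpoint of $e$ outside $A$ has at most five neighbors in $U\setminus e$. If this event fails, then $e$ has an endpoint outside $A$ that is light in neither $G+e$ nor $G-e$, and so $\cI_A$ is the same in the two graphs. Thus $W_e(A,U)$ is a witness for $g_A$ at $e$, and by (\ref{eq:light}) its probability in $G_{n,q}$ satisfies
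\begin{equation}\label{eq:witness}
\PP(W_e(A,U))\le\lambda^{|e\setminus A|}.
\end{equation}
For $e\subseteq A$ we let $W_e(A,U)$ be the empty event, which is also a witness.

\subsection{Estimates for $\Phi_k$}

\begin{lem}\label{lem:Phi}
Let $A$ be a $k$-set.
\begin{itemize}
\item[(i)] If $S\subseteq V\setminus A$, then $\EE_q[g_A(G-S)]\le(1-\lambda)^{-|S|}\,\EE_q[g_A]$. In particular, $\Phi_k\ge\ee^{-2n\lambda}$.
\item[(ii)] $\EE_q[g_A]\sim\Phi_k$.
\item[(iii)] $\Phi_{k+1}\le(1+o(1))\Phi_k$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If no vertex of $S$ is light, then $g_A(G)=g_A(G-S)$. This event is independent of $G-S$ and has probability at least $(1-\lambda)^{|S|}$. For the last assertion take $S=V\setminus A$, so that $g_A(G-S)=1$.

(ii) By (\ref{eq:deriv}) and (\ref{eq:witness}), the derivative of $\log\EE_q[g_A]$ with respect to $q$ lies between $0$ and $2(kn\lambda+n^2\lambda^2)\le4kn\lambda$. So this function varies by at most $8pk\sqrt n\,\lambda=o(1)$ on $[p_-,p_+]$.

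(iii) Let $A'=A\cup\{u\}$ with $u\notin A$. Give the pairs $uv$ with $v\notin A'$ probability $t$, and give all other pairs probability $p$. When $t=0$ the vertex $u$ is isolated in $G^{A'}$, so $g_{A'}(G)=g_A(G-u)$. The event that $v$ has at most five neighbors in $A$ is a witness for $g_{A'}$ at $uv$, and its probability is at most $\lambda$. Raising $t$ from $0$ to $p$ and using (\ref{eq:deriv}) and (i), we obtain
\[
\Phi_{k+1}\le\ee^{2np\lambda}\,\EE_p[g_A(G-u)]\le\ee^{2d\lambda}(1-\lambda)^{-1}\Phi_k=(1+o(1))\Phi_k.\qedhere
\]
\end{proof}

\section{First moment: Proof of Theorem~\ref{thm:first}}\label{sec:first}

Fix a $k$-set $A$. The main point is that the two weights have asymptotically the same mean.

\begin{lem}\label{lem:fg}
$\EE_q[f_A]\sim\EE_q[g_A]$.
\end{lem}

\begin{proof}
Call a pair $(S,T)$ with $S\subseteq V\setminus A$ and $T\subseteq A$ a {\bf swap} if $6\le|S|\le k/4$, $|T|\le|S|$, and the edges between $S$ and $A$ form a connected graph with vertex set $S\cup T$.

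We claim that $f_A=g_A$ if there is no swap. We may assume $g_A>0$. Let $B$ be a set counted by $D_A$, and consider a component of the bipartite graph $G^A[A\triangle B]$, with parts $S\subseteq B\setminus A$ and $T\subseteq A\setminus B$. All neighbors of $S$ in $A$ lie in $T$, and $|S|\le k/4$. Suppose $|S|\ge|T|$. Since $(S,T)$ is not a swap, we have $|T|\le|S|\le5$, so all vertices of $S$ are light. Then $(A\setminus T)\cup S\in\cI_A$, and $g_A>0$ forces $|S|=|T|$. Thus no component has $|S|>|T|$. As $|B|=|A|$, every component has $|S|=|T|$, and so every vertex of $B\setminus A$ is light. Therefore $B\in\cI_A$. This shows that $D_A\le|\cI_A|$, which proves the claim.

Now fix $S$ and $T$, of sizes $s$ and $t$. If $(S,T)$ is a swap, then some spanning tree of the complete bipartite graph on $S,T$ is present, and there is no edge between $S$ and $A\setminus T$. There are at most $s^tt^s$ such trees, as one sees by fixing a root and choosing a parent for every other vertex. So
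\[
\PP\big((S,T)\text{ is a swap}\big)\le s^tt^sq^{s+t-1}\ee^{-3qks/4}.
\]
This event is independent of $G-S$. Moreover $g_A(G)\le g_A(G-S)$, because deleting $S$ can only shrink $\cI_A$, and $\EE_q[g_A(G-S)]\le2^s\EE_q[g_A]$ by Lemma~\ref{lem:Phi}(i). Hence
\[
\frac{\EE_q[g_A-f_A]}{\EE_q[g_A]}
\le\sum_{s\ge6}\sum_{t=1}^s2^s\,\frac{n^s}{s!}\,\frac{k^t}{t!}\,s^tt^sq^{s+t-1}\ee^{-3qks/4}
\le\frac1q\sum_{s\ge6}\Big(4\ee^2\cdot nq\cdot kq\cdot\ee^{-3qk/4}\Big)^s .
\]
Here we used $s^t/t!\le\ee^s$, $t^s/s!\le\ee^t$, $kq\ge1$ and $s\le2^s$. By (\ref{eq:k}), the quantity in parentheses is $O(L^4/\sqrt d)$. The right-hand side is therefore $O(L^{24}n/d^4)$, which is $o(1)$ by (\ref{eq:sparse}).
\end{proof}

By Lemmas~\ref{lem:Phi}(ii) and~\ref{lem:fg}, both $f_A$ and $g_A$ have mean $(1+o(1))\Phi_k$ at $q=p_-$ and at $q=p_+$. Lemma~\ref{lem:transfer} with $F=\binom A2$ shows that both have mean $(1+o(1))\Phi_k$ in $G_{n,m}$, conditioned on $A$ being independent. Summing over $A$ gives Theorem~\ref{thm:first}. \qed

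\section{Second moment: Proof of Theorem~\ref{thm:second}}\label{sec:second}

By Lemma~\ref{lem:det}(ii), close pairs contribute at most $\EE_m[X_k]$ to $\EE_m[X_k^2]$. For the other pairs we use $f_Af_B\le g_Ag_B$. Given $k$-sets $A,B$ with $|A\cap B|=i$, define
\[
R_i=\frac{\PP_m(A\text{ and }B\text{ are independent sets})}{\PP_m(A\text{ is an independent set})^2},\qquad
\Psi_i=\EE_m[g_Ag_B\mid A\text{ and }B\text{ are independent sets}].
\]
Let $I$ be the size of the intersection of a fixed $k$-set with a uniformly random $k$-set. It suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{i<3k/4}\PP(I=i)\,R_i\,\frac{\Psi_i}{\Phi_k^2}\le1+o(1).
\end{equation}

The mean of $I$ is $\mu=k^2/n$, and $\EE\binom Ij=\binom kj^2/\binom nj\le\mu^j/j!$ for $0\le j\le k$. Consequently, for $i\ge1$ and $t\ge0$,
\begin{equation}\label{eq:I}
\PP(I=i)\le(\ee\mu/i)^i\qquad\text{and}\qquad\EE[\ee^{tI}]=\sum_j(\ee^t-1)^j\,\EE\binom Ij\le\exp\{\mu(\ee^t-1)\}.
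\end{equation}
To bound $R_i$, put $K=\binom k2$ and $J=\binom i2$. Then
\[
R_i=\prod_{j=0}^{m-1}\frac{(N-j-2K+J)(N-j)}{(N-j-K)^2}
=\prod_{j=0}^{m-1}\left(1+\frac{J(N-j)-K^2}{(N-j-K)^2}\right)
\le\exp\left\{\frac{mN\,(J-K^2/N)_+}{(N-m-K)^2}\right\}.
\]
We have $mN/(N-m-K)^2\sim p$, $J\le i^2/2$ and $K^2/N\ge(\mu-k/n)^2/2$. Thus
\begin{equation}\label{eq:R}
R_i\le\exp\left\{0.6\,p\,\big(i^2-(\mu-k/n)^2\big)_+\right\}.
\end{equation}
We split the sum in (\ref{eq:goal}) at $i=n\lambda$.

\subsection{$i\le n\lambda$}

In this range we use the following estimate, which is proved in Section~\ref{sec:corr}.

\begin{lem}\label{lem:Psi}
If $i\le n\lambda$, then $\Psi_i\le(1+o(1))\Phi_k^2$.
\end{lem}

Let $\theta=2d\lambda$. By (\ref{eq:lambda}), we have $\theta=o(1)$ and $\mu\theta^2=4(pk)^2n\lambda^2=o(1)$. Since
\[
\big(i^2-(\mu-k/n)^2\big)_+\le2i\,(i-\mu+k/n)_+\le2n\lambda\big((i-\mu)_++1\big),
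\]
the bound (\ref{eq:R}) gives $R_i\le\ee^\theta\max\{1,\ee^{\theta(i-\mu)}\}$. Put $\xi=\ee^{\theta(I-\mu)}$. Then $\EE[\xi]\ge1$ by convexity, while (\ref{eq:I}) gives $\EE[\xi^2]\le\exp\{O(\mu\theta^2)\}=1+o(1)$. Hence $\EE[(\xi-1)^2]=o(1)$, and
\[
\sum_{i\le n\lambda}\PP(I=i)R_i\le\ee^\theta\big(1+\EE|\xi-1|\big)=1+o(1).
\]
By Lemma~\ref{lem:Psi}, this range contributes at most $1+o(1)$ to (\ref{eq:goal}).

\subsection{$n\lambda<i<3k/4$}

Here the trivial bound $\Psi_i\le1$ is enough. Lemma~\ref{lem:Phi}(i) gives $\Phi_k^{-2}\le\ee^{4n\lambda}\le\ee^{4i}$. By (\ref{eq:I}) and (\ref{eq:R}), the $i$th term of (\ref{eq:goal}) is at most $\beta(i)^i$, where
\[
\beta(x)=\frac{\ee^5\mu}{x}\,\ee^{0.6px}.
\]
The function $\beta$ is convex for $x>0$, so we need only check the ends of the range. By (\ref{eq:k}) and (\ref{eq:lambda}),
\[
\beta(n\lambda)=O\Big(\frac{k^2}{n^2\lambda}\Big)=O(L^{-8}),\qquad
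\beta(3k/4)=O\Big(\frac kn\,\ee^{0.45pk}\Big)=O(Ld^{-0.1}).
\]
Thus $\beta=o(1)$ throughout the range. As $i\ge1$, these terms sum to $o(1)$. This proves (\ref{eq:goal}) and Theorem~\ref{thm:second}. \qed

\section{A correlation inequality: Proof of Lemma~\ref{lem:Psi}}\label{sec:corr}

Two increasing functions are nearly uncorrelated, in a multiplicative sense, if an edge is rarely able to affect both.

\begin{lem}\label{lem:corr}
Let $g,g'\ge0$ be increasing functions of $G_{n,q}$. Suppose that at every pair $e$ they have witnesses $W_e$ and $W'_e$, each of probability at most $1/4$, that are determined by disjoint sets of pairs. Then
\[
\EE[gg']\le\EE[g]\,\EE[g']\exp\Big\{2q\sum_e\PP(W_e)\PP(W'_e)\Big\}.
\]
\end{lem}

\begin{proof}
List the pairs as $e_1,\dots,e_N$. Let $Q_j=\EE[g(G)g'(G')]$, where $G$ and $G'$ are copies of $G_{n,q}$ that use the same Bernoulli variable for each of $e_1,\dots,e_j$ and independent variables for the other pairs. Then $Q_0=\EE[g]\EE[g']$ and $Q_N=\EE[gg']$.

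Fix $j\ge1$ and let $e=e_j$. The couplings that define $Q_{j-1}$ and $Q_j$ differ only at $e$. Averaging over the status of $e$ gives
\[
Q_j-Q_{j-1}=q(1-q)\,\EE\big[\big(g(G+e)-g(G-e)\big)\big(g'(G'+e)-g'(G'-e)\big)\big].
\]
Let $h^\pm=g(G\pm e)\,g'(G'\pm e)$, and let $W=\{G\in W_e\}$ and $W'=\{G'\in W'_e\}$. In the underlying Bernoulli variables, $h^+$ is increasing, and $W,W'$ are independent decreasing events. The product inside the expectation is at most $h^+\one_{W\cap W'}$, so the Harris inequality gives
\[
Q_j-Q_{j-1}\le q\,\PP(W_e)\PP(W'_e)\,\EE[h^+].
\]
Outside $W\cup W'$ we have $h^+=h^-$. So (\ref{eq:harris}) gives $\EE[h^+]\le2\EE[h^-]\le2Q_{j-1}$. Therefore $Q_j\le\big(1+2q\PP(W_e)\PP(W'_e)\big)Q_{j-1}$, and the lemma follows by taking the product over $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
Let $|A\cap B|=i\le n\lambda\le1/p$, and take $q=p_+$. Lemma~\ref{lem:transfer}(i) with $F=\binom A2\cup\binom B2$ gives $\Psi_i\le(1+o(1))\EE_q[g_Ag_B]$. We apply Lemma~\ref{lem:corr} to $g_A$ and $g_B$, with the witnesses
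\[
W_e=W_e(A,A\setminus B)\qquad\text{and}\qquad W'_e=W_e(B,B\setminus A).
\]
The first is determined by the pairs joining an endpoint of $e$ to $A\setminus(B\cup e)$, and the second by the pairs joining an endpoint of $e$ to $B\setminus(A\cup e)$. These two sets of pairs are disjoint.

If $e$ lies inside $A$ or inside $B$, then one of the witnesses is empty. Otherwise (\ref{eq:witness}) bounds $\PP(W_e)\PP(W'_e)$ by a product with one factor for each endpoint of $e$. The factor is $1$ for an endpoint in $A\cap B$, it is $\lambda$ for an endpoint in $A\triangle B$, and it is $\lambda^2$ for an endpoint outside $A\cup B$. If one endpoint is in $A\cap B$, then the other must be outside $A\cup B$. Using $i\le n\lambda\le k$ and (\ref{eq:lambda}), we find
\[
p\sum_e\PP(W_e)\PP(W'_e)\le p\Big(in\lambda^2+(2k\lambda+n\lambda^2)^2\Big)\le d\lambda\cdot n\lambda^2+9pk\cdot k\lambda^2=O(Ln\lambda^2)=o(1).
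\]
Hence $\EE_q[g_Ag_B]\le(1+o(1))\EE_q[g_A]\EE_q[g_B]$, and Lemma~\ref{lem:Phi}(ii) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By passing to subsequences, we may treat the cases $p>n^{-1/6}$ and $p\le n^{-1/6}$ separately.

\subsection{$p>n^{-1/6}$}\label{sec:dense}

This case is the classical argument of \cite{be,matula}, which we include in a form that is uniform in $p$. We may assume $p<1$. The integer $m=Np$ is a median of $\mathrm{Bin}(N,p)$ \cite{kb}. So a monotone event is at most twice as likely in $G_{n,m}$ as in $G_{n,p}$, and it suffices to show that $\alpha(G_{n,p})\le k_0$ whp and $\alpha(G_{n,p})\ge k_0-1$ whp for some $k_0$.

Let $Z_k$ count the independent $k$-sets of $G_{n,p}$, and let $\nu_k=\EE[Z_k]=\binom nk(1-p)^{\binom k2}$. Let $k_0$ be the least $k\ge1$ with $\nu_k\le n^{1/3}$. Since $\nu_1=n$ and $\nu_k\le(n\ee^{-p(k-1)/2})^k$, we have $2\le k_0=O(n^{1/6}L)$. From $\binom n{k_0}\ge(n/k_0)^{k_0}$ we get $(1-p)^{(k_0-1)/2}\le n^{1/6}k_0/n$. Therefore
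\[
\nu_{k_0+1}\le\nu_{k_0}\cdot\frac n{k_0}(1-p)^{k_0}\le k_0n^{-1/3}=o(1),
\]
and $\alpha(G_{n,p})\le k_0$ whp.

Now let $k=k_0-1$, so that $\nu_k>n^{1/3}$. Two random $k$-sets share exactly $i$ vertices with probability at most $\binom ki^2/\binom ni$, and so
\[
\frac{\Var Z_k}{\nu_k^2}\le\sum_{i=1}^k\frac{\binom ki^2}{\nu_i}.
\]
The last term is $1/\nu_k=o(1)$. For $1\le i<k$, put $j=\min\{i,k-i\}$. We have $\binom ni\ge\binom nk^{i/k}$ and $(1-p)^{\binom k2}\ge\binom nk^{-1}$. Hence
\[
\nu_i\ge\binom nk^{\frac ik-\frac{i(i-1)}{k(k-1)}}\ge\Big(\frac nk\Big)^{\frac{i(k-i)}{k-1}}\ge\Big(\frac nk\Big)^{j/2}.
\]
As $\binom ki\le k^j$, the $i$th term is at most $(k^5/n)^{j/2}$, and $k^5/n=o(1)$. So $\Var Z_k=o(\nu_k^2)$, and $\alpha(G_{n,p})\ge k_0-1$ whp.

\subsection{$p\le n^{-1/6}$}

The hypothesis on $m$ now gives (\ref{eq:sparse}). We first check that $M_k$ falls quickly from large to small across the range (\ref{eq:range}).

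\begin{lem}\label{lem:M}
We have $M_{k_-}\ge d$ and $M_{k_+}\le E_{k_+}=o(1)$. For $k_-\le k<k_+$ we have $M_{k+1}/M_k=O(L^3/d)$.
\end{lem}

\begin{proof}
With $K=\binom k2$,
\[
E_k=\binom nk\prod_{j=0}^{m-1}\Big(1-\frac K{N-j}\Big)=\binom nk\exp\big\{-pK\big(1+O(p+K/N)\big)\big\}.
\]
The exponent is $-pk^2/2+o(k)$, so $E_k^{1/k}=\Theta\big((d/L)\,\ee^{-pk/2}\big)$. This is $\Theta(L)$ at $k=k_-$ and $\Theta(1/L)$ at $k=k_+$. The first two assertions follow, because $1\ge\Phi_k\ge\ee^{-2n\lambda}\ge\ee^{-2k}$ and $k\ge n^{1/6}$. Finally,
\[
\frac{E_{k+1}}{E_k}=\frac{n-k}{k+1}\prod_{j=0}^{m-1}\Big(1-\frac k{N-j-K}\Big)\le\frac nk\,\ee^{-pk}=O\Big(\frac{L^3}d\Big),
\]
and Lemma~\ref{lem:Phi}(iii) gives the last assertion.
\end{proof}

Let $k_0$ be the least $k\ge k_-$ with $M_k\le\sqrt d$. By Lemma~\ref{lem:M}, $k_-<k_0\le k_+$. Lemma~\ref{lem:det}(i), Markov's inequality, Theorem~\ref{thm:first} and Lemma~\ref{lem:M} give
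\[
\PP\big(\alpha(G_{n,m})>k_0\big)\le E_{k_+}+\sum_{k_0<k<k_+}\EE_m[Y_k]=o(1)+O\Big(\frac{L^3}d\,M_{k_0}\Big)=o(1).
\]
For $k=k_0-1$ we have $M_k>\sqrt d\to\infty$. So Theorems~\ref{thm:first} and~\ref{thm:second} give $\Var X_k=o(\EE_m[X_k]^2)$. By Chebyshev's inequality $X_k>0$ whp, and hence $\alpha(G_{n,m})\ge k_0-1$ whp. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
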